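\documentclass[aip,jmp,amsmath,amssymb,reprint]{revtex4-1}
\usepackage{amsthm}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Presence of chaos in Digital Memcomputing Machines with solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Digital memcomputing machines (DMMs) are dissipative dynamical systems built to relax to the solutions of a Boolean problem. It has been argued that, when solutions exist, they support neither chaos [arXiv:1703.02644] nor periodic orbits. We disprove both statements for the standard 3-SAT machine, for all admissible values of its parameters. In fact, we show that this machine is dynamically universal: every hyperbolic attractor of a diffeomorphism of a closed manifold is realized by the return map on an attractor of the machine of some trivially satisfiable formula. In particular, stable limit cycles and strange attractors coexist with solutions, without any noise. The same attractors occur for unsatisfiable formulas. Finally, we give satisfiable formulas with $N$ variables that the machine, started from random voltages, solves with probability at most $e^{-cN}$ in unlimited time, whether or not its long-term memory is bounded.
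\end{abstract}

\maketitle

Digital memcomputing machines (DMMs)~\cite{DMM} replace the variables of a Boolean problem by voltages, and couple these to memory variables that steer the system away from wrong assignments. Solutions become equilibria. Such a machine can be relied on only if no other attractor competes with them.

Di Ventra and Traversa~\cite{nochaos} argued that chaos is ruled out because DMMs are {\it point dissipative}, meaning that one bounded set attracts every point~\cite{Hale}. They later argued against periodic orbits as well~\cite{noperiod}. Bearden, Pei and Di Ventra~\cite{BPD} gave explicit equations for 3-SAT, which have become the standard example of a DMM~\cite{ZD,noise}. They stated that for satisfiable instances these equations have no spurious equilibria, no periodic orbits and no chaos. Recent work takes convergence on all satisfiable instances as established, and attributes the chaos seen in simulations to noise or time discretization~\cite{noise}. For other analog SAT solvers, transient chaos~\cite{ERT} and limit cycles~\cite{Molnar} have been observed numerically.

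The argument of Ref.~\onlinecite{nochaos} leaves the question open. A flow is chaotic in the sense of Devaney~\cite{Devaney} on an invariant set $A$ if, on $A$, it is {\it (i)} topologically transitive, {\it (ii)} has dense periodic orbits, and {\it (iii)} depends sensitively on initial conditions. That argument addresses {\it (i)} only when $A$ is the whole phase space or the global attractor, and a strange attractor may be a proper subset of both. Numerically, this already happens in the Lorenz system~\cite{Sparrow}. What remains to be decided is whether the special form of the DMM equations forbids it. We show that it does not, and that on the contrary these equations reproduce arbitrary hyperbolic attractors.

Let us recall the machine of Ref.~\onlinecite{BPD}. A {\it formula} consists of $M$ distinct clauses on $N$ variables, each clause containing three distinct variables. Variable $n$ carries a voltage $v_n$. A literal $\ell$ of this variable with sign $q=\pm1$ has the value $c_\ell=(1-qv_n)/2$, which is $0$ if the literal is true and $1$ if it is false. Let $C_m$ be the least value in clause $m$. The equations are
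\begin{align}
\dot v_n&=\sum_m q_{n,m}\big[x_{l,m}x_{s,m}G_{n,m}\nonumber\\
&\qquad\quad+(1+\zeta x_{l,m})(1-x_{s,m})R_{n,m}\big],\label{v}\\
\dot x_{s,m}&=\beta(x_{s,m}+\epsilon)(C_m-\gamma),\label{xs}\\
\dot x_{l,m}&=\alpha(C_m-\delta).\label{xl}
\end{align}
The sum is over the clauses containing variable $n$, and $q_{n,m}$ is its sign there. The term $G_{n,m}$ is the smaller value of the other two literals. The term $R_{n,m}$ equals $C_m$ if the literal of $n$ attains the minimum, and $0$ otherwise. The phase space is
\[
X=[-1,1]^N\times[0,1]^M\times[1,L]^M,
\]
and a velocity component pointing out of $X$ is set to zero. A state is {\it solved} if $C_m<1/2$ for all $m$.

We allow any $\alpha,\beta,\epsilon,\zeta>0$ and $0<\delta<\gamma<1/2$. Ref.~\onlinecite{BPD} uses $\alpha=5$, $\beta=20$, $\epsilon=10^{-3}$, $\gamma=1/4$, $\delta=1/20$, $10^{-3}\le\zeta\le10^{-1}$, and the cap $L=10^4M$. For finite $L$ the space $X$ is compact, so the machine is point dissipative. Every satisfying assignment, with $x_s=0$ and $x_l=1$, is an equilibrium.

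By an {\it attractor} we mean a compact invariant set that uniformly attracts a neighborhood of itself. We call a formula {\it trivial} if every clause has at least two unnegated literals. Setting all variables to true satisfies such a formula.

{\it Arbitrary dynamics with solutions --} Fix a dimension $d$ and let $Q=(-1+2\gamma,1-2\gamma)^d$. For a map $f$ on $Q$, let $\|f\|$ be the sum of its supremum norm and its Lipschitz constant. The next theorem is in the spirit of Smale's result on competing species~\cite{Smale}. Its proof borrows from Funahashi and Nakamura~\cite{FN} the idea of placing a flow on an attracting affine subspace of a network. The work lies in building that network out of clauses, which act on all their variables at once and offer no adjustable weights.

\begin{thm}\label{universal}
Let $f:\mathbb R^d\to\mathbb R^d$ be smooth and let $\eta>0$. There is a trivial formula with the following property. For every finite $L\ge M$ there are a map $g$ with $\|g-f\|<\eta$ and an injective affine map $E:Q\times Q\to X$ such that:

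(a) up to a constant rescaling of time, $E$ carries the solutions of
\begin{equation}
y'=u-y,\qquad u'=g(y)\label{reduced}
\end{equation}
to solutions of the machine;

(b) $E$ carries attractors of Eq.~(\ref{reduced}) to attractors in $X$;

(c) no state in a neighborhood of $E(Q\times Q)$ is solved.
\end{thm}

\begin{proof}
{\it Step 1: approximation.} Fix $z_1,z_2$ and $\sigma\in(0,1)$ with
\begin{equation}
\delta<z_1(1-\sigma),\qquad z_1(1+\sigma)<z_2<\gamma .\label{levels}
\end{equation}
There is a finite sum
\[
f_0(y)=\sum_j A_j\,\mathbf d_j\,|\vartheta_j(y)|,\qquad \|f_0-f\|<\eta/2,
\]
in which $A_j>0$, each $\mathbf d_j$ is a coordinate unit vector or its negative, and each $\vartheta_j$ is affine with rational coefficients. This is the usual ridge approximation~\cite{Pinkus}. Polynomials are $C^1$-dense on $\overline Q$ and are spanned by the powers $(\omega\cdot y)^k$ with $\omega\in\mathbb Z^d$. On a bounded interval, $s^k$ is close in Lipschitz norm to its piecewise linear interpolant on a fine rational grid, and the interpolant is a linear combination of functions $|s-b|$ with $b$ rational.

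After rescaling $A_j$ and $\vartheta_j$, the absolute values of the coefficients of $\vartheta_j$, constant term included, sum to at most $\sigma$. After adding terms with $\vartheta_j=0$, the $\mathbf d_j$ span $\mathbb R^d$.

{\it Step 2: the formula.} Let $K$ be a large multiple of twice a common denominator of these coefficients. Put $n_j=\lceil A_jK/(4z_1^2)\rceil$. For each $j$, introduce $n_j$ {\it units} $h$ with data $(\mathbf e_h,\theta_h)=(-\mathbf d_j,\vartheta_j)$, and $n_j$ units with data $(\mathbf e_h,\theta_h)=(\mathbf d_j,0)$. Then $\sum_h\mathbf e_h=0$, and the number $H$ of units is of order $K$. Write
\[
\theta_h=\frac1K\sum_{k=1}^K\theta_{hk},\qquad \theta_{hk}\in\{\pm1,\pm y_1,\dots,\pm y_d\}.
\]
This is done by using $K|a|$ terms for each coefficient $a$, and filling the remaining places with equally many $+1$'s and $-1$'s.

The Boolean variables are the {\it signals} $s_1,\dots,s_d$, whose voltages form the vector $u$, and the {\it auxiliaries} $p_1,\dots,p_K$ and $r_h^\pm$. For an auxiliary we use the coordinate $z=(1+v)/2$. Its unnegated literal has value $1-z$, and its negated literal has value $z$. There are three kinds of clauses.

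{\it Input clauses}, two for each $(h,k)$. If $\theta_{hk}=\pm y_i$, let $\ell$ be the literal of $s_i$ with $c_\ell=(1+\theta_{hk}(u))/2$, and take
\[
\ell\vee p_k\vee r_h^+,\qquad \bar\ell\vee p_k\vee r_h^- .
\]
If $\theta_{hk}=\pm1$, take, with the same sign in both clauses,
\[
s_1\vee p_k\vee r_h^\pm,\qquad \bar s_1\vee p_k\vee r_h^\pm .
\]

{\it Output clauses}, one for each $h$. Take $o_h\vee r_h^+\vee r_h^-$, where $o_h$ is the signal literal with value $(1-\mathbf e_h\cdot u)/2$.

{\it Damping clauses}. For each auxiliary $a$, take clauses $\bar a\vee a'\vee a''$ with distinct pairs $\{a',a''\}$ of other auxiliaries. Their number is $D_r=\lceil K/(2\zeta z_1)\rceil$ if $a$ is an $r_h^\pm$, and $D_p=\lceil H/(\zeta z_2)\rceil$ if $a$ is a $p_k$. Both numbers are $O(K)$, so for large $K$ there are enough pairs.

The clauses are distinct and the formula is trivial.

{\it Step 3: saturation.} Let $\mathcal U$ be the open subset of $X$ on which $u\in Q$ and $\delta<z_r<z_p<\gamma$ for all $r=r_h^\pm$ and all $p=p_k$. On $\mathcal U$, the minimum in an input or output clause is attained only by the signal literal, and $\gamma<C_m<1-\gamma$. The minimum in a damping clause is attained only by the negated literal, and $\delta<C_m<\gamma$. Hence the right-hand sides of Eqs.~(\ref{v})--(\ref{xl}) are Lipschitz on compact subsets of $\mathcal U$.

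It also follows that in $\mathcal U$ every memory moves monotonically to one of its bounds and stops there. Every $x_l$ goes to $L$, while $x_s$ goes to $1$ in input and output clauses and to $0$ in damping clauses. The speeds are bounded below on compact sets. We call a state with these final memory values {\it saturated}. Solutions in $\mathcal U$ are unique and depend continuously on their initial data.

The values $C_m$ of the two input clauses of any $(h,k)$ add up to $1$. So no state of $\mathcal U$ is solved.

{\it Step 4: the saturated equations.} Put $\kappa=\zeta+1/L$. At a saturated state of $\mathcal U$, a damping clause acts only on its negated variable, adding $-\kappa Lz$ to $\dot v=2\dot z$. An input or output clause adds to the $\dot v$ of both its auxiliaries $L$ times the value of its signal literal.

Thus the two input clauses of $(h,k)$ give $L$ to $p_k$ and $L(1\pm\theta_{hk}(u))/2$ to $r_h^\pm$. Since $z_r<z_p$, they push their signal with the same strength $L(1-z_{p_k})$ in opposite directions, and these two contributions cancel. So only the output clauses move $u$.

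Put $\rho=1/(\kappa D_r)$, and let a prime denote the derivative in $\tau=\kappa LD_r\,t/2$. Writing $z_h^\pm$ for the coordinate of $r_h^\pm$, we obtain exactly
\begin{align}
z_p'&=-(D_p/D_r)(z_p-z_p^*),\nonumber\\
(z_h^\pm)'&=Z_h^\pm(u)-z_h^\pm,\label{sat}\\
u'&=2\rho\sum_h\mathbf e_h\big[1-\max(z_h^+,z_h^-)\big],\nonumber
\end{align}
where $z_p^*=H/(\kappa D_p)$ and
\[
Z_h^\pm(y)=\frac\rho2\big[1+K-\mathbf e_h\cdot y\pm K\theta_h(y)\big].
\]

{\it Step 5: reduction.} The affine map $Z=(Z_h^\pm)$ is injective, because the $\mathbf e_h$ span and $Z_h^++Z_h^-$ determines $\mathbf e_h\cdot y$. Let $\pi$ be an affine left inverse of $Z$, and let $\mathbf z=(z_h^\pm)$. Put $y=\pi(\mathbf z)$, and let $\xi$ collect $\mathbf z-Z(y)$ and all the $z_p-z_p^*$. Then $(y,u,\xi)$ are affine coordinates on the voltages.

Equations~(\ref{sat}) give $y'=u-y$ and $(\mathbf z-Z(y))'=-(\mathbf z-Z(y))$. So every component of $\xi$ decays exponentially. On $\xi=0$, using $\sum_h\mathbf e_h=0$, they give $u'=g(y)$ with
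\begin{equation}
g(y)=\rho^2K\sum_jn_j\mathbf d_j|\vartheta_j(y)|+\rho^2\sum_h(\mathbf e_h\cdot y)\,\mathbf e_h .\label{g}
\end{equation}

Now let $K\to\infty$. Since $L\ge M\ge K$, we have $\kappa\to\zeta$ uniformly in $L$. Therefore $\rho K\to2z_1$, $\rho^2Kn_j\to A_j$ and $\rho^2H\to0$, so that $\|g-f_0\|\to0$. Also $z_p^*\to z_2$, and $Z_h^\pm-z_1(1\pm\theta_h)\to0$ uniformly on $Q$ and in $h$. Recall that $|\theta_h|\le\sigma$ on $Q$.

Fix $K$ large, and let $E(y,u)$ be the saturated state with coordinates $(y,u,0)$. By Eq.~(\ref{levels}) it lies in $\mathcal U$. This proves (a) and (c).

{\it Step 6: attraction.} Let $\Omega$ be an attractor of Eq.~(\ref{reduced}). Choose a uniformly attracted compact neighborhood $B$ whose forward orbits stay in a compact part of $Q\times Q$. Choose a time $\tau_0>0$ at which $B$ is mapped into its interior.

Let $B_\nu\subset X$ consist of the states with $(y,u)\in B$, $|\xi|\le\nu$, and all memories within $\nu$ of saturation. For small $\nu$, by continuity, orbits from $B_\nu$ stay in $\mathcal U$ up to time $\tau_0$ and end with $(y,u)\in B$. Their memories saturate in a time $O(\nu)$, during which $\xi$ changes by $O(\nu^2)$. After that $\xi$ contracts exponentially.

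Hence the time-$\tau_0$ map sends $B_\nu$ into itself. The intersection of the successive images consists of saturated states with $\xi=0$, so it equals $E(\Omega)$. Since $B_\nu$ is a compact neighborhood of $E(\Omega)$ in $X$, this proves (b).
\end{proof}

{\it Presence of chaos with solutions --} We can now place any hyperbolic attractor inside a machine. Some care is needed because $g$ is only piecewise linear, so the usual $C^1$ persistence theorems do not apply as stated.

\begin{thm}\label{chaos}
Let $\phi$ be a smooth diffeomorphism of a closed manifold $S$, with a uniformly hyperbolic attractor $\Lambda$. There is a trivial formula whose machine, for every finite $L\ge M$, has an attractor $\Omega$ with these properties. The flow on $\Omega$ has a global cross-section whose return map is topologically conjugate to $\phi|_\Lambda$, and no orbit starting near $\Omega$ ever reaches a solved state.

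In particular, there are satisfiable formulas whose machine has an attracting periodic orbit. There are also satisfiable formulas whose machine has an attractor that satisfies (i)--(iii) and has positive topological entropy.
\end{thm}

\begin{proof}
{\it Step 1: a smooth model.} Let $W$ be the mapping torus of $\phi$, with suspension vector field $V_0$ and angle function $\psi:W\to\mathbb R/2\pi\mathbb Z$. For large $d$, embed $W$ in $Q$ so that $(y_1,y_2)$ is a fixed positive multiple of $(\cos\psi,\sin\psi)$. Let $\Pi$ be the nearest-point projection onto $W$. Near $W$ set
\[
V(y)=\mu\big[V_0(\Pi y)-(y-\Pi y)\big],
\]
and extend $V$ smoothly with compact support. Take $\mu>0$ so small that $|DV|\le1/2$ everywhere and $y+V(y)\in Q$ on $W$. Along $V$, the distance to $W$ decays as $e^{-\mu\tau}$.

Put $f=V+(DV)V$ and $w=u-y-V(y)$. If $g=f$, then Eq.~(\ref{reduced}) reads
\[
y'=V(y)+w,\qquad w'=-\big(I+DV(y)\big)w .
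\]
So $\{y\in W,\ w=0\}$ is an invariant copy of $W$, and all directions transverse to it are contracted exponentially.

The half-hyperplane $\Sigma=\{y_2=0,\ y_1>0\}$ is transverse to the flow near this copy and meets it in a copy of $S$. The return map $P$ of $\Sigma$ restricts to $\phi$ on $S$ and contracts the transverse directions. Thus $\Lambda$ is a hyperbolic attractor of $P$. Fix a small compact neighborhood $U\subset\Sigma$ of $\Lambda$ with $P(U)\subset\operatorname{int}U$ and $\bigcap_{n\ge0}P^n(U)=\Lambda$.

{\it Step 2: persistence.} Suppose $\|g-f\|<\eta$ with $\eta$ small. Then Eq.~(\ref{reduced}) has an injective return map $\tilde P$ near $U$, with $\tilde P(U)\subset\operatorname{int}U$. The supremum norm and local Lipschitz constant of $\tilde P-P$ are at most some $\nu$ that tends to $0$ with $\eta$. Indeed, mollifications of $g$ are $C^1$-close to $f$, so their return maps are $C^1$-close to $P$, and these bounds pass to the uniform limit.

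We adapt the standard proof of structural stability, using two facts about hyperbolic sets~\cite{KH,Palmer}. First, along any orbit $x_i=P^ix$ in $\Lambda$, the operator
\[
(\mathcal A\chi)_i=\chi_{i+1}-DP(x_i)\chi_i
\]
on bounded two-sided sequences is invertible, with $\|\mathcal A^{-1}\|\le b$ uniformly in $x$. Second, every sufficiently accurate pseudo-orbit in $\Lambda$ is shadowed by a true orbit to within any prescribed distance.

Choose $r>0$ so that the closed $r$-balls centered on $\Lambda$ lie in $U$, and $DP$ varies by at most $1/(4b)$ on each. Assume $\nu\le\min(1,r)/(4b)$. A sequence $(x_i+\chi_i)$ is a $\tilde P$-orbit exactly when $\chi$ is a fixed point of
\[
\chi\mapsto\mathcal A^{-1}\big(\tilde P(x_i+\chi_i)-x_{i+1}-DP(x_i)\chi_i\big)_{i\in\mathbb Z}.
\]
On the ball of radius $r$ this map has Lipschitz constant at most $1/2$, and it moves $0$ by at most $r/4$. So exactly one $\tilde P$-orbit stays within $r$ of $(x_i)$, and it stays within $r/2$. Let $\Gamma(x)$ be its point at $i=0$.

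By uniqueness, $\Gamma P=\tilde P\Gamma$. Also by uniqueness $\Gamma$ has a closed graph, so it is continuous. If $\Gamma(x)=\Gamma(x')$, then the $P$-orbits of $x$ and $x'$ stay within $r$ of each other. Uniqueness in the case $\tilde P=P$ then gives $x=x'$.

The image of $\Gamma$ lies in $\tilde\Lambda=\bigcap_{n\ge0}\tilde P^n(U)$. Conversely, a point of $\tilde\Lambda$ has a full $\tilde P$-orbit in $U$, which is a $\nu$-pseudo-orbit of $P$. Since $P^n(U)$ shrinks to $\Lambda$, this orbit lies as close to $\Lambda$ as we wish when $\nu$ is small. By shadowing, it stays within $r$ of a full $P$-orbit contained in $U$, hence in $\Lambda$. So $\Gamma$ maps onto $\tilde\Lambda$ and is a conjugacy.

The orbits of Eq.~(\ref{reduced}) through $\tilde\Lambda$ therefore form an attractor with the required return map. Theorem~\ref{universal} transfers it to the machine.

{\it Step 3: examples.} If $\Lambda$ is a hyperbolic sink, then $\Omega$ is an attracting periodic orbit. If $\phi$ is the automorphism $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ of the two-torus and $\Lambda$ is the whole torus, the return map is mixing, has dense periodic points, is sensitive to initial conditions, and has entropy $\ln[(3+\sqrt5)/2]$. The return time is continuous and positive on a compact transverse section. Hence the flow on $\Omega$ inherits (i)--(iii) and positive entropy.
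\end{proof}

Taking for $\Lambda$ a Plykin attractor or a Smale--Williams solenoid~\cite{KH} gives strange attractors with a Cantor structure. In every case the basin contains an open subset of the full phase space, memories included. The attractor also avoids the discontinuities of $R_{n,m}$.

{\it Presence of chaos without solutions --} Ref.~\onlinecite{nochaos} also concludes that a DMM for a problem with no solution has only periodic orbits and invariant tori as attractors. A small change in our formula shows that this fails too.

\begin{thm}\label{unsat}
Theorem~\ref{chaos} also holds with an unsatisfiable formula in place of the trivial one. The two formulas can be chosen to differ in only eight clauses.
\end{thm}

\begin{proof}
In the proof of Theorem~\ref{chaos} we have $d\ge2$. Pick $(h,k)$ with $\theta_{hk}=1$, which exists because $\sigma<1$. Its two input clauses together imply $p_k\vee r_h^+$. For each $a\in\{p_k,r_h^+\}$, replace four of the damping clauses of $a$ by the four clauses $\bar a\vee\ell_1\vee\ell_2$, where $\ell_i\in\{s_i,\bar s_i\}$. These force $a$ to be false, so the new formula is unsatisfiable.

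On $\mathcal U$ the literal $\bar a$ is still the unique minimum in each new clause. So these clauses saturate as before and contribute the same terms to Eq.~(\ref{sat}). The rest of the proof is unchanged.
\end{proof}

{\it Failure from random initial conditions --} The attractors above have $x_l=L$. One might hope that a machine started at $x_l=1$ always finds a solution before reaching the cap, or that removing the cap restores convergence. The next theorem excludes both possibilities. It covers the initial memories $x_l=1$, $x_{s,m}=C_m$ used in Ref.~\onlinecite{noise}, and it holds however ties in $R_{n,m}$ are resolved.

\begin{thm}\label{random}
Let $\gamma=1/4$, $\delta=1/20$ and $\zeta\le1$. There are $c>0$ and trivial formulas, with $N$ arbitrarily large and each variable in a bounded number of clauses, such that the following holds for every $L\in(1,\infty]$. Start with independent uniform voltages, $x_{l,m}=1$ and $x_{s,m}\le\max(C_m,1/2)$. With probability at least $1-e^{-cN}$, the machine never reaches a solved state, and some $x_{l,m}$ tends to $L$.
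\end{thm}

\begin{proof}
Put $t_0=(5/\beta)\ln(1+1/\epsilon)$, and fix an integer $D\ge12\alpha$ with
\[
D\zeta>\max\{1000,\ 40(1+\alpha t_0)\}.
\]
A {\it block} has variables $a_n$, $n\in\mathbb Z/3D\mathbb Z$. It has the $D$ {\it positive} clauses $a_{3i}\vee a_{3i+1}\vee a_{3i+2}$, and the {\it damping} clauses $\bar a_n\vee a_{n+1}\vee a_{n+1+j}$ for all $n$ and $1\le j\le D$. Each variable is negated in $D$ damping clauses and unnegated in $2D$. Write $z_n=(1+v_n)/2$. We claim that if all $z_n(0)<\delta$, then all $z_n\le1/5$ forever.

{\it Times $t\le t_0$.} As long as all $z_n\le\delta$, the damping clauses have $x_l=1$ and $x_s\le1/2$. A damping clause containing $\bar a_n$ contributes at most
\[
-x_s(1-\delta)-(1+\zeta)(1-x_s)z_n\le-(1+\zeta)z_n
\]
to $2\dot z_n$. One containing $a_n$ contributes at most $\delta/2$. The positive clause contributes at most $2(1+\alpha t_0)$. Hence
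\[
2\dot z_n\le2(1+\alpha t_0)+D\delta-D(1+\zeta)z_n ,
\]
which is negative near $z_n=\delta$. So all $z_n<\delta$ up to time $t_0$.

During this time $|C_m-\gamma|\ge1/5$ in every clause. By Eq.~(\ref{xs}), at time $t_0$ the positive clauses have $x_s=1$ and the damping clauses have $x_s=0$. These values persist while all $z_n\le1/5$.

{\it Times $t\ge t_0$.} Let $b_n$ be the long-term memory of the positive clause containing $a_n$. Let $w_n$ be the common long-term memory of the $D$ clauses containing $\bar a_n$. Put $k_n=D(1+\zeta w_n)$ and $\lambda_n=b_n/k_n$. While all $z_n\le1/5$,
\begin{equation}
2\dot z_n=k_n(\mu_n\lambda_n-z_n),\qquad 4/5\le\mu_n\le1,\label{trap}
\end{equation}
where $\mu_n=G_{n,m}$ for the positive clause. It therefore suffices to show that no $\lambda_n$ reaches $1/5$. Note that $\lambda_n(t_0)\le(1+\alpha t_0)/D<1/10$.

Suppose that $t_2$ is the first time at which some $\lambda_n=1/5$. Let $t_1$ be the last earlier time with $\lambda_n=1/10$. On $[t_1,t_2]$ we have $w_n<L$, since $w_n=L$ would give $\lambda_n\le1/(D\zeta)<1/10$.

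From $\dot b_n\le\alpha$ and $\dot w_n\ge-\alpha\delta$ we get $d\ln\lambda_n/dt\le2\alpha$. So in a time $4/D$ the quantity $\ln\lambda_n$ gains at most $2/3<\ln2$, and $t_2>t_1+4/D$. On $[t_1+4/D,t_2]$, Eq.~(\ref{trap}) with $\mu_n\lambda_n\ge0.08$ and $k_n\ge D$ gives
\[
z_n\ge0.08\,(1-e^{-2})>\delta+0.01 .
\]
On that interval, $\dot k_n\ge D\zeta\alpha/100\ge10\alpha$, and so
\[
\frac{d\ln\lambda_n}{dt}\le\frac{\alpha/\lambda_n-10\alpha}{k_n}\le0 .
\]
Thus $\lambda_n(t_2)<1/5$. This contradiction proves the claim.

In such a block the positive clauses have $C_m\ge4/5$ at all times, and their long-term memories increase to $L$. Now take a disjoint union of $N/(3D)$ blocks. They evolve independently, and each satisfies the hypothesis of the claim with probability $20^{-3D}$. The probability that none does is at most $e^{-cN}$, with $c=20^{-3D}/(3D)$.
\end{proof}

For $L=\infty$ the memories in Theorem~\ref{random} diverge. So the cap cannot be removed without losing point dissipativity.

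{\it Conclusions --} Point dissipativity and the existence of solutions do not protect a DMM from chaos. The standard 3-SAT machine has both properties, yet on formulas solved by the all-true assignment it realizes every hyperbolic attractor of a diffeomorphism of a closed manifold as a return map. This includes limit cycles and strange attractors. The mechanism is that saturated memories turn the clauses into a piecewise linear network with directed couplings. The machine can also fail with overwhelming probability from random initial voltages, with or without a cap. Any valid convergence theorem must therefore restrict the instances or change the equations.

Our formulas are large and engineered, and the constant $c$ is very small. The results do not conflict with the reported performance on planted random instances~\cite{BPD}, and they do not address the particular circuit equations of Ref.~\onlinecite{DMM}. Two questions remain open. We have not shown that the basins of the chaotic attractors contain states with all $x_{l,m}=1$. Nor do we know whether a satisfiable formula can have a chaotic invariant set on which the long-term memories stay below the cap.

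\end{document}
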